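# A short proof of the Matiyasevich–Robinson three-quantifier theorem, and a two-quantifier version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matiyasevich and Robinson showed that every recursively enumerable set has two kinds of three-quantifier representation. We prove both in about a page, from the same starting point as theirs. Their positional coding is replaced by the Chinese remainder theorem and the identity $i/m=(1-1/m)/K$ for $m=1+iK$. In a separate section we remove one of the three quantifiers from their second representation. It follows that the Diophantine prefixes $\exists\forall\exists$ and $\forall\exists\exists$ are undecidable over the natural numbers.

## 1. Results and background

Quantified variables range over $\mathbb N=\{0,1,2,\dots\}$. Polynomials have integer coefficients unless stated otherwise. We write $\|\alpha\|$ for the distance from a real number $\alpha$ to the nearest integer.

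**Theorem 1** (Matiyasevich–Robinson [1]). *For every recursively enumerable set $\mathcal R\subseteq\mathbb N$ there are polynomials $P_j,D_j,Q_j$ $(1\le j\le\varepsilon)$, $F$ and $W$ such that, for all $a\in\mathbb N$, each of the following is equivalent to $a\in\mathcal R$:*

$$\exists b\,\exists c\ \bigwedge_{j=1}^{\varepsilon}\exists d\ \big[P_j(a,b,c)<D_j(a,b,c)\,d<Q_j(a,b,c)\big],\tag{1}$$

$$\exists b\,\exists c\,\forall f\ \big[f\le F(a,b,c)\Rightarrow W(a,b,c,f)>0\big].\tag{2}$$

Like [1], we start from the following theorem. This input is unavoidable, since (1) immediately implies it.

**DPRM theorem** [2, 3]. *For every recursively enumerable $\mathcal R\subseteq\mathbb N$ there is a polynomial $R$ such that $a\in\mathcal R$ if and only if $R(a,x_1,\dots,x_\delta)=0$ has a solution in $\mathbb N$.*

We use no bound on the degree of $R$ or on its number of unknowns.

### Previous work

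Before [1], R. M. Robinson [4] had obtained a representation by conjunctions with at most five nested existential quantifiers.

The proof in [1] codes a solution as $b=\sum x_ik^{(\lambda+1)^i}$, where $\lambda=\deg R$. It then proceeds as follows.

1. It expands $(1+ak+b)^\lambda$ and shows that different monomials occupy different base-$k$ positions.
2. It multiplies by a second polynomial, chosen so that the value of $R$ becomes one signed digit of the product.
3. It proves a lemma isolating that digit.
4. It proves a lemma recognizing numbers with the required pattern of digits.
5. It converts four kinds of conditions into interval conditions, separately for (1) and for (2).
6. For (2), it shifts the intervals apart and multiplies the associated quadratics.

The most recent full treatment I know is Sun's version with integer variables [6, §2]. It follows the same plan, with a compact form of step 6.

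Theorem 1 is an ingredient in Jones's classification of quantifier prefixes over Diophantine equations [5]. Formula (2) shows that $\exists\exists\forall\exists$ is undecidable over $\mathbb N$, and Matiyasevich proved the same for $\exists\forall\exists\exists$ with $\forall$ bounded (see [6, §1]). Sun [6, §1] lists three mixed prefixes over $\mathbb N$ as the only open cases: $\forall\exists\exists$, $\exists\forall\exists$, and $\exists\forall\exists$ with $\forall$ bounded. He also records the conjecture of Rojas [7] that $\exists\forall\exists$ is decidable.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. Its idea is that an equation $\sum g_i(x_i)=0$ can be checked directly on an ordinary Chinese remainder code $b$ of $(x_1,\dots,x_n)$: one asks whether $\sum i\,g_i(b)/m_i$ is close to an integer. After a standard substitution, this observation (Lemma 1) replaces steps 1–4. All the resulting conditions have the same shape, so step 5 disappears and (1) and (2) come out together.

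The substitution goes back to Skolem [9], and the moduli are those of Gödel's $\beta$-function [8]. Lemma 2 is a short version of step 6, whose idea belongs to [1].

Section 3 is not needed for Theorem 1. It proves the following strengthening of (2), which to my knowledge is new.

**Theorem 2.** *For every recursively enumerable $\mathcal R\subseteq\mathbb N$ there are polynomials $F^*$ and $W^*$ such that, for all $a\in\mathbb N$,*

$$a\in\mathcal R\iff\exists y\,\forall f\,\big[f\le F^*(a,y)\Rightarrow W^*(a,y,f)>0\big]\iff\exists y\,\forall f\,\big[W^*(a,y,f)>0\big].$$

Consequently all three prefixes listed as open above are undecidable.

## 2. Proof of Theorem 1

### Separating the unknowns

Take $R$ from the DPRM theorem. As long as some monomial of $R$ contains two different unknowns $x,y$, replace one factor $xy$ in it by a new unknown $z$. Adjoin another new unknown $v$ and the equations

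$$v=x+y,\qquad 2z=v^2-x^2-y^2,$$

which say exactly that $v=x+y$ and $z=xy$. Each replacement lowers the degree of a monomial, so the process stops. We obtain polynomials $g_{li}$ such that $a\in\mathcal R$ if and only if the system

$$\sum_{i=1}^n g_{li}(a,x_i)=0\qquad(l=1,\dots,r)\tag{3}$$

has a solution in $\mathbb N$.

### Checking the system on a code

For an integer $u\ge2$ put

$$K=n!\,u^k,\qquad m_i=1+iK\quad(i=1,\dots,n).$$

Here $k\ge2$ is a fixed integer, so large that for all $u\ge 2$ and all $l$,

$$\sum_i|g_{li}(a,x_i)|<K/2\qquad\text{whenever }0\le a,x_1,\dots,x_n\le u.\tag{4}$$

The $m_i$ are pairwise coprime. Indeed, for $i\ne i'$, a common divisor of $m_i$ and $m_{i'}$ is prime to $K$ and divides $i'm_i-im_{i'}=i'-i$, which divides $K$.

Consider the following tests on an integer $b$:

$$\left\|\frac{b-u/2}{m_i}\right\|<\frac{u+1}{2m_i}\quad(1\le i\le n),\qquad\quad\left\|\sum_{i=1}^n\frac{i\,g_{li}(a,b)}{m_i}\right\|<\frac1{2K}\quad(1\le l\le r).\tag{5}$$

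**Lemma 1.** *Let $a,b,u$ be integers with $u\ge2$ and $0\le a\le u$. Let $x_i$ be the least nonnegative residue of $b$ modulo $m_i$. Then (5) holds if and only if $x_1,\dots,x_n$ are at most $u$ and satisfy (3).*

*Proof.* The $i$-th test of the first group says that $b$ is congruent modulo $m_i$ to an integer $x$ with $|x-u/2|<(u+1)/2$, that is, with $0\le x\le u$. Since $m_i>u$, this means $x_i\le u$.

Assume this for every $i$, and fix $l$. Put

$$y_i=g_{li}(a,x_i),\qquad s=\sum_i y_i,\qquad\theta=\sum_i y_i/m_i.$$

By (4), $|s|<K/2$ and $|\theta|<1/2$. Since $g_{li}(a,b)\equiv y_i\pmod{m_i}$ and $i/m_i=(1-1/m_i)/K$, we have

$$\sum_i\frac{i\,g_{li}(a,b)}{m_i}\equiv\sum_i\frac{i\,y_i}{m_i}=\frac{s-\theta}{K}\pmod 1.$$

So the $l$-th test of the second group says that $|s-Kz-\theta|<1/2$ for some integer $z$. As $|\theta|<1/2$, this inequality holds exactly when the integer $s-Kz$ is zero. As $|s|<K/2$, the test is equivalent to $s=0$. ∎

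By the Chinese remainder theorem, any solution of (3) with entries at most $u$ is the list of residues of some $b\in\mathbb N$. Hence

$$a\in\mathcal R\iff\exists b\,\exists c\ \big[\text{(5) holds with }u=a+c+2\big].\tag{6}$$

### Writing the tests with one quantifier

**Lemma 2.** *For $1\le j\le\varepsilon$, let $\alpha_j,\beta_j$ be real numbers with $0<\beta_j\le1/2$. Let $S$ be an integer exceeding every $|\alpha_j|$. Put*

$$\gamma_j=\alpha_j+2jS,\qquad w(f)=\prod_{j=1}^{\varepsilon}(\gamma_j-\beta_j-f)(\gamma_j+\beta_j-f-1).$$

*The following are equivalent.*

- (i) *$\|\alpha_j\|<\beta_j$ for every $j$.*
- (ii) *For every $j$ there is $d\in\mathbb N$ with $\gamma_j-\beta_j<d<\gamma_j+\beta_j$.*
- (iii) *$w(f)>0$ for all $f\in\mathbb N$.*
- (iv) *$w(f)>0$ for all $f\in\mathbb N$ with $f\le(2\varepsilon+1)S$.*

*Proof.* Since $\gamma_j\equiv\alpha_j\pmod1$ and $\gamma_j>1$, (i) and (ii) are equivalent.

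For an integer $f$, the $j$-th quadratic factor of $w(f)$ is nonpositive exactly when $\beta_j\le\gamma_j-f\le1-\beta_j$. This means that $f=\lfloor\gamma_j\rfloor$ and $\|\alpha_j\|\ge\beta_j$. Thus (i) implies (iii), which implies (iv).

Since $(2j-1)S<\gamma_j<(2j+1)S$, the integers $\lfloor\gamma_j\rfloor$ are distinct and lie in $[0,(2\varepsilon+1)S]$. If (i) fails for some $j$, then at $f=\lfloor\gamma_j\rfloor$ the $j$-th factor is nonpositive and all the others are positive. So (iv) fails. ∎

Write the $\varepsilon=n+r$ tests (5) as $\|\alpha_j\|<\beta_j$, and note that $0<\beta_j\le1/2$. With the common denominator $D=2Km_1\cdots m_n>0$ we have

$$\alpha_j=A_j(a,b,u)/D(u),\qquad\beta_j=B_j(u)/D(u)\tag{7}$$

for polynomials $A_j,B_j$. Substitute $u=a+c+2$, take $S=1+\sum_jA_j^2$, and define

$$P_j=A_j+2jSD-B_j,\qquad D_j=D,\qquad Q_j=A_j+2jSD+B_j,$$

$$F=(2\varepsilon+1)S,\qquad W=\prod_{j=1}^{\varepsilon}(P_j-Df)(Q_j-Df-D).$$

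Replace the tests in (6) by condition (ii) of Lemma 2 and clear denominators. The result is (1). Using (iv) instead gives (2), because $W=D^{2\varepsilon}w$. This completes the proof of Theorem 1. ∎

## 3. Two quantifiers suffice

We now store $u$ and $b$ in the single integer $X=u^N+b$. We shall read the tests (5) from the real number $t=X^{1/N}$, without recovering $u$ or $b$.

Regard $u$ as an independent variable in (7). Since $k\ge2$, we have $\deg_uA_j<\deg D$ and $\deg B_j<\deg D$. Let $h$ bound the total degree of every $A_j$ in $a$ and $b$. Put $L=\deg D+2$, and fix an odd prime $N>(h+2)L$.

Call a triple of integers $(a,b,u)$ *admissible* if

$$u\ge2,\qquad0\le a\le u,\qquad|b|\le u^L.$$

For such a triple let $t=(u^N+b)^{1/N}>0$. All implied constants below are independent of $a,b,u$.

**Lemma 3.** *There are a positive integer $q$ and $\rho_1,\dots,\rho_\varepsilon\in\mathbb Q[a,t,t^{-1}]$ such that, for admissible triples with $q\mid u$,*

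$$\|\rho_j(a,t)\|=\|\alpha_j\|+O(u^{-L}).$$

*Proof.* The coefficient of each monomial $a^eb^p$ in $\alpha_j$ is a rational function of $u$ vanishing at infinity. Expand it in powers of $1/u$. Since $|a^eb^p|\le u^{hL}$, the number $\alpha_j$ is, up to $O(u^{-L})$, a fixed rational linear combination of the terms

$$a^eb^pu^{-s},\qquad e+p\le h,\quad1\le s\le(h+1)L.$$

Fix one such term. We have $t^{pN-s}=u^{pN-s}(1+b/u^N)^{p-s/N}$ and $|b/u^N|\le1/2$, so the binomial series gives

$$a^et^{pN-s}=\sum_{l=0}^{p}\binom{p-s/N}{l}a^eb^lu^{(p-l)N-s}+O\big(u^{(h+1)L-N}\big).$$

The error is $O(u^{-L})$. Because $0<s<N$, the summand with $l=p$ is a nonzero rational multiple of $a^eb^pu^{-s}$, and every summand with $l<p$ contains a positive power of $u$.

Taking rational linear combinations of these identities, we obtain $\rho_j\in\mathbb Q[a,t,t^{-1}]$ and $G_j\in\mathbb Q[a,b,u]$ with

$$\rho_j(a,t)=\alpha_j+u\,G_j(a,b,u)+O(u^{-L}).$$

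Let $q$ be a common denominator of the coefficients of all the $G_j$. Then $uG_j(a,b,u)$ is an integer whenever $q\mid u$. ∎

Define

$$\sigma_j(t)=\frac{B_j(t)-1/2}{D(t)}\quad(1\le j\le\varepsilon),\qquad\rho_{\varepsilon+1}(a,t)=\frac tq,\qquad\sigma_{\varepsilon+1}(t)=t^{L-N}.$$

For all large real $t$, every $\sigma_j(t)$ lies in $(0,1/2]$. Our new tests are

$$\|\rho_j(a,t)\|<\sigma_j(t)\qquad(1\le j\le\varepsilon+1).\tag{8}$$

**Lemma 4.** *If the integer $t_0$ is large enough, the following hold for every $a\in\mathbb N$.*

- (a) *If $X\ge(a+t_0)^N$ is an integer and $t=X^{1/N}$ satisfies (8), then $a\in\mathcal R$.*
- (b) *If $a\in\mathcal R$, then there is such an $X$ for which $t$ is not an integer.*

*Proof.* For admissible triples, $t-u=O(u^{L+1-N})=O(u^{-L})$. Each $\sigma_j$ is a rational function vanishing at infinity, so its derivative is bounded near infinity. Hence $\sigma_j(t)=\sigma_j(u)+O(u^{-L})$ for large $u$. If also $q\mid u$ and $j\le\varepsilon$, Lemma 3 gives

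$$D(u)\big(\|\rho_j(a,t)\|-\sigma_j(t)\big)=D(u)\big(\|\alpha_j\|-\beta_j\big)+\tfrac12+O(u^{-2}).$$

By (7), the first term on the right is an integer. So there is a constant $u_0\ge2$ such that, for admissible triples with $q\mid u$ and $u\ge u_0$,

$$\|\rho_j(a,t)\|<\sigma_j(t)\iff\|\alpha_j\|<\beta_j\qquad(1\le j\le\varepsilon).\tag{9}$$

(a) The last test in (8) gives a multiple $u$ of $q$ with $|t-u|<qt^{L-N}\le q$. Put $b=X-u^N$. By the mean value theorem,

$$|b|\le N(t+q)^{N-1}qt^{L-N}=O(t^{L-1}).$$

Recall that $t\ge a+t_0$. If $t_0$ is large enough, independently of $a$, it follows that $u\ge a+u_0$ and $|b|\le u^L$. The triple $(a,b,u)$ is then admissible, and (9) gives (5). By Lemma 1, $a\in\mathcal R$.

(b) Fix a solution of (3), and let $u\ge a+t_0$ be a sufficiently large multiple of $q$. By the Chinese remainder theorem and Lemma 1, some $b$ with $1\le b\le D(u)$ satisfies (5). Since $D(u)=O(u^{L-2})$, the triple $(a,b,u)$ is admissible. Put $X=u^N+b$. By (9), the first $\varepsilon$ tests in (8) hold. Moreover,

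$$0<t-u\le\frac{b}{Nu^{N-1}}=O(u^{L-1-N}).$$

For large $u$ this gives $0<t-u<t^{L-N}<1$. So the last test holds, and $t$ is not an integer. ∎

*Proof of Theorem 2.* Fix $t_0\ge2$ as in Lemma 4, so large that $0<\sigma_j(t)\le1/2$ for all $j$ and all $t\ge t_0$. Consider integers $X\ge(a+t_0)^N$, and let $t=X^{1/N}$.

Since $0\le a\le t$ and $t\ge2$, there is a fixed positive integer $E$ with $|\rho_j(a,t)|<X^E$ for all $j$. Apply Lemma 2 to the $\varepsilon+1$ tests (8), with $S=X^E=t^{NE}$. The denominators in the resulting expression $w(f)$ are products of positive integers and powers of $t$ and $D(t)$, so they are positive. Clearing them gives a polynomial $V$ such that

$$(8)\iff\forall f\,\big[f\le(2\varepsilon+3)X^E\Rightarrow V(a,t,f)>0\big]\iff\forall f\,\big[V(a,t,f)>0\big].\tag{10}$$

We eliminate the radical by multiplying conjugates, a device familiar from [10]. Let $T$ be an indeterminate. The product $\prod_{\zeta^N=1}V(a,\zeta T,f)$ is symmetric in the $N$-th roots of unity, so it has integer coefficients. It is also invariant under $T\mapsto\zeta T$. It therefore equals $U(a,T^N,f)$ for a polynomial $U$. Since $N$ is odd,

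$$U(a,X,f)=V(a,t,f)\prod_{\zeta^N=1,\ \operatorname{Im}\zeta>0}|V(a,\zeta t,f)|^2.\tag{11}$$

Thus $U(a,X,f)>0$ always implies $V(a,t,f)>0$.

The converse holds when $t$ is not an integer. In that case $T^N-X$ is irreducible over $\mathbb Q$. Indeed, a monic rational factor of degree $l$, with $0<l<N$, would have a constant term of absolute value $t^l$. As $\gcd(l,N)=1$, the number $t$ would be rational, and hence an integer. By irreducibility, for $a,f\in\mathbb N$, the condition $V(a,t,f)\ne0$ implies $V(a,\zeta t,f)\ne0$ for every $\zeta$. Now (11) gives the converse.

Finally, put

$$X=y+(a+t_0)^N,\qquad F^*(a,y)=(2\varepsilon+3)X^E,\qquad W^*(a,y,f)=U(a,X,f).$$

If $a\in\mathcal R$, then Lemma 4(b), (10) and the converse just proved give $y\in\mathbb N$ with $W^*(a,y,f)>0$ for all $f\in\mathbb N$. Conversely, suppose that $W^*(a,y,f)>0$ for some $y$ and all $f\le F^*(a,y)$. Then (11), (10) and Lemma 4(a) give $a\in\mathcal R$. ∎

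**Corollary.** *For polynomial equations over $\mathbb N$, the prefixes $\forall\exists\exists$ and $\exists\forall\exists$ are undecidable. The latter remains undecidable when the universal quantifier is bounded by a polynomial in the first variable.*

*Proof.* Take $\mathcal R$ recursively enumerable but not recursive. By Theorem 2,

$$a\notin\mathcal R\iff\forall y\,\exists f\,\exists z\ \big[W^*(a,y,f)+z=0\big],$$

$$a\in\mathcal R\iff\exists y\,\forall f\,\exists z\ \big[W^*(a,y,f)-z-1=0\big].$$

The second equivalence also holds with $f$ restricted to $f\le F^*(a,y)$. ∎
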